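\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Regularity and singularities for twisted type equations]{Regularity and singularities for elliptic equations of twisted type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Collins proved an interior $C^{2,\alpha}$ estimate, in terms of a bound for the Hessian, for smooth solutions of $F_\cup(D^2u)+F_\cap(D^2u)=0$, where $F_\cup$ is convex and $F_\cap$ is weakly concave. We replace the Hessian bound by a lower bound for the scalar $F_\cup(D^2u)$, and we treat viscosity solutions. The lower bound is automatic for rotation invariant operators. In general it cannot be removed: we construct an equation of twisted type, with $F_\cup$ the Laplacian, that has a viscosity solution which is not $C^{1,1}$.
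\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of viscosity solutions of the uniformly elliptic equation
\begin{equation}\label{eq: main}
F(D^2u)=F_\cup(D^2u)+F_\cap(D^2u)=0,
\end{equation}
where $F_\cup$ is convex and $F_\cap$ becomes concave after composition with an increasing concave function. Collins \cite{C} introduced these equations and called them of \emph{twisted type}. They lie between the convex equations, whose solutions are $C^{2,\alpha}$ by the theorem of Evans \cite{E} and Krylov \cite{Kr}, and general equations, whose solutions need not be $C^{1,1}$ by the examples of Nadirashvili-Vl\u adu\c t \cite{NV, NV2}. Collins bounded the $C^\alpha$ norm of $D^2u$ for smooth solutions in terms of $\|D^2u\|_{L^\infty}$. We ask whether the bound on $D^2u$ is needed.

We first recall what is known. The method of \cite{C} goes back to Caffarelli-Yuan \cite{CY}, who treated zero sets with strictly convex slices by the planes $\{\Tr M=t\}$. Streets-Warren \cite{SW} treated the twisted Monge-Amp\`ere equation, and Pingali \cite{P} extended \cite{C} to sums of several weakly concave terms. These too are a priori estimates that start from a Hessian bound. Results without such a bound have needed other structure. Cabr\'e-Caffarelli \cite{CC1} proved $C^{2,\alpha}$ regularity for the minimum of a convex and a concave operator, and Goffi \cite{G} did so for quasiconcave operators. Kovats \cite{Ko} proved $W^{2,p}$ estimates for $C^2$ solutions of some separable Isaacs equations, and Jordan \cite{J} proved a Pogorelov type estimate for the twisted Monge-Amp\`ere equation. For viscosity solutions of general twisted equations the best results we know of give partial regularity: see Armstrong-Silvestre-Smart \cite{ASS} for $F\in C^1$, and Guti\'errez-Huang \cite{GH}, who allow $F_\cup$ to be nondifferentiable.

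We work in the following setting. Let $S^{n\times n}$ denote the symmetric matrices, and write $a\cdot M=\Tr(aM)$. For $K\geq0$ put
\[
G_K(t)=\int_0^t e^{-K\operatorname{arsinh}s}\,ds,\qquad\text{so that}\qquad -\frac{G_K''}{G_K'}=\frac{K}{\sqrt{1+t^2}}.
\]

\begin{defn}\label{defn: twisted}
Let $F_\cup,F_\cap:S^{n\times n}\to\R$. We say that $F=F_\cup+F_\cap$ is of twisted type, with constants $0<\lambda\leq\Lambda$ and $K\geq 0$, if for all $M$ and all $N\geq0$:
\begin{enumerate}
\item[(T1)] $F_\cup$ is convex, and $\lambda\Tr N\leq F_\cup(M+N)-F_\cup(M)\leq\Lambda\Tr N$;
\item[(T2)] $G_K\circ F_\cap$ is concave, and $0\leq F_\cap(M+N)-F_\cap(M)\leq\Lambda\Tr N$.
\end{enumerate}
\end{defn}

The case $K=0$ is that of a convex plus a concave operator. No differentiability is assumed. The definition in \cite{C} allows other functions in place of $G_K$; for these see Remark~\ref{rk: general G}. A viscosity solution of \eqref{eq: main} is twice differentiable, in the sense of having a second order Taylor expansion, at almost every point. We set
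\[
\cN=1+\|u\|_{L^\infty(B_1)}+|F_\cup(0)|+|F_\cap(0)|.
\]

\begin{thm}\label{thm: reg}
Let $F$ be of twisted type, and let $u$ be a bounded viscosity solution of \eqref{eq: main} in $B_1\subset\R^n$. Suppose that
\begin{equation}\label{eq: lower}
F_\cup(D^2u)\geq -L\qquad\text{almost everywhere in }B_1.
\end{equation}
Then $u$ is locally $C^{1,1}$, it is twice differentiable at every point, and
\[
\|D^2u\|_{L^\infty(B_{1/2})}\leq C(n,\lambda,\Lambda,K,\cN,L).
\]
Suppose also that $F$ is $C^1$ in a $\delta$-neighborhood of $D^2u(B_{3/4})$. Then for every $0<\alpha<1$ we have $\|D^2u\|_{C^\alpha(B_{1/2})}\leq C$, where $C$ depends in addition on $\alpha$, $\delta$ and the modulus of continuity of $DF$ in that neighborhood.
\end{thm}

If $F_\cup$ and $F_\cap$ depend only on the eigenvalues of $D^2u$, then \eqref{eq: lower} always holds, and the estimates involve only $\|u\|_{L^\infty}$ (Corollary~\ref{cor: inv}). One would like to drop \eqref{eq: lower} for every equation of twisted type. Our main result is that this is impossible.

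\begin{thm}\label{thm: sing}
There exist $n$, $K$, $\beta\in(0,1)$, a uniformly elliptic operator $F_\cap:S^{n\times n}\to\R$ with $G_K\circ F_\cap$ concave, and a viscosity solution $u\in C^{1,\beta}(B_1)\cap C^\infty(B_1\setminus\{0\})$ of
\[
\Delta u+F_\cap(D^2u)=0\qquad\text{in }B_1\subset\R^n,
\]
such that $\Delta u\leq-c|x|^{\beta-1}$ for some $c>0$. In particular $u$ is not $C^{1,1}$ near the origin. The operator $F_\cap$ is smooth in a neighborhood of the closure of $D^2u(B_1\setminus\{0\})$.
\end{thm}

This operator satisfies the structural conditions (S1)--(S4) of \cite{C}, so the Hessian bound there cannot be replaced by a bound for $u$. In our construction both $n$ and $K$ are large. We do not know whether \eqref{eq: lower} can be dropped when $K=0$. In that case we prove only that every solution lies in $W^{2,p}$ for some $p>2$ (Theorem~\ref{thm: W2p}).

Theorem~\ref{thm: reg} is proved in section 2. It rests on Collins' observation that $G_K(F_\cap(D^2u))$ is a supersolution, used with the weak Harnack inequality as in \cite{CY, C}. We show that the increments of its infimum control the distance from $u$ to quadratic polynomials, summed over all scales. Theorem~\ref{thm: sing} is proved in section 3. As in \cite{NV}, we construct the function first and the operator afterwards, and cubic forms play a central role. Our solution, however, is not homogeneous. It is assembled from a sequence of anisotropic contractions, and is invariant only under a discrete group of dilations. Section 4 contains the consequences mentioned above.

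\section{Proof of Theorem~\ref{thm: reg}}

In this section a constant is universal if it depends only on $n,\lambda,\Lambda,K$. We write
\[
G=G_K,\qquad w=-F_\cup(D^2u)=F_\cap(D^2u).
\]
We use the following standard results from \cite{CC}: the Alexandroff-Bakelman-Pucci (ABP) estimate (Theorem 3.2), the weak Harnack inequality and the local maximum principle (Theorem 4.8), the Evans-Krylov theorem (Theorem 6.6), and Lin's $W^{2,\epsilon}$ estimate (Proposition 7.4). We call the pair $(F,u)$ \emph{smooth} if $F_\cup$, $F_\cap$ and the solution $u$ are smooth.

\begin{lem}\label{lem: super}
If $(F,u)$ is smooth, then $F^{ij}\del_{ij}G(w)\leq0$, where $F^{ij}=\del F/\del M_{ij}(D^2u)$. Moreover $w\geq-C\cN$ in $B_{3/4}$, with $C$ universal.
\end{lem}

\begin{proof}
The first statement is \cite[Lemma 2.1]{C}. Indeed, with $B=G\circ F_\cap$, differentiating the equation twice gives
\[
F^{ij}\del_{ij}G(w)=F_\cup^{ij}\,D^2B[D^2u_i,D^2u_j]-G'F_\cap^{ij}\,D^2F_\cup[D^2u_i,D^2u_j]+G''F_\cap^{ij}w_iw_j,
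\]
and each of the three contributions is nonpositive.

It follows that $v=\max\{-G(w),0\}$ is a subsolution. For $t\leq0$ we have $|t|^{K+1}/C\leq-G(t)\leq C(1+|t|)^{K+1}$. Lin's estimate bounds $D^2u$, and hence $w$, by $C\cN$ in $L^\epsilon(B_{7/8})$. The local maximum principle with exponent $\epsilon/(K+1)$ gives $v\leq C\cN^{K+1}$ in $B_{3/4}$.
\end{proof}

The next lemma requires no bound on $w$ from above, except on a set of large measure. In it $F$ and $A$ denote arbitrary operators with ellipticity constants $\lambda,2\Lambda$.

\begin{lem}\label{lem: flat}
There are universal constants $\rho\in(0,\frac12)$, $\sigma>0$ and $C$ with the following property. Let $F(0)=0$, let $A$ be convex, and let $v$ be a $C^2$ solution of $F(D^2v)=0$ in $B_1$ with $|v|\leq1$. Suppose that for some $m\in\R$,
\[
-A(D^2v)\geq m\ \text{ in }B_1,\qquad \big|\{-A(D^2v)>m+\sigma\}\cap B_{1/2}\big|\leq\sigma.
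\]
Then there is a quadratic polynomial $P$ with $F(D^2P)=0$, $|D^2P|\leq C$, and $|v-P|\leq\rho^2/2$ in $B_\rho$.
\end{lem}

\begin{proof}
Let $F_k,A_k,v_k,m_k$ satisfy the hypotheses with $\sigma_k\to0$. We may assume that $A_k(0)=0$, and that $F_k\to F$, $A_k\to A$ and $v_k\to v$ locally uniformly.

Let $\varphi$ be a quadratic polynomial and $B\subset B_{1/2}$ a ball with $\max_{\overline B}(v-\varphi)>\max_{\del B}(v-\varphi)$. By the ABP estimate, for large $k$ the upper contact set of $v_k-\varphi$ in $B$ has measure bounded below independently of $k$. It therefore contains a point where $-A_k(D^2v_k)\leq m_k+\sigma_k$. Since $D^2v_k\leq D^2\varphi$ there,
\begin{equation}\label{eq: test}
A_k(D^2\varphi)\geq-m_k-\sigma_k.
\end{equation}
Taking $\varphi=12|x|^2$ gives $m_k\geq-C$. Touching $v_k$ from below by a paraboloid gives $m_k\leq C$. So we may assume that $m_k\to m$. By \eqref{eq: test} we have $A(D^2v)\geq-m$ in $B_{1/2}$ in the viscosity sense, and the reverse inequality holds by stability.

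By the Evans-Krylov theorem $v$ is bounded in $C^{2,\alpha_0}(B_{1/4})$, with universal constants. Its Taylor polynomial $P$ at $0$ satisfies $F(D^2P)=0$ and $|D^2P|\leq C$, and $|v-P|\leq\rho^2/4$ in $B_\rho$ for a universal $\rho$. There are $t_k\to0$ with $F_k(D^2P+t_kI)=0$. Hence the conclusion holds for $v_k$ when $k$ is large, and the lemma follows by contradiction.
\end{proof}

Put $r_j=\rho^j/4$.

\begin{prop}\label{prop: sum}
Let $(F,u)$ be smooth and $x_0\in B_{1/2}$. Suppose that $\inf_{B_{r_J}(x_0)}w\leq L$. Then for $0\leq j\leq J$ there are quadratic polynomials $P_j$ and numbers $\phi_j>0$ such that
\begin{equation}\label{eq: sum}
F(D^2P_j)=0,\qquad \|u-P_j\|_{L^\infty(B_{r_j}(x_0))}\leq\phi_jr_j^2,\qquad |D^2P_j|+\sum_i\phi_i\leq C.
\end{equation}
Here $C$ depends only on $n,\lambda,\Lambda,K,\cN,L$, and not on $J$.
\end{prop}

\begin{proof}
Let $m_j=\inf_{B_{r_j}(x_0)}w$, so that $-C\cN\leq m_0\leq\dots\leq m_J\leq L$. Apply the weak Harnack inequality to $G(w)-G(m_j)$. It gives a universal $C_1$ such that
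\[
G(w)\leq G(m_j)+C_1\big(G(m_{j+1})-G(m_j)\big)
\]
in $B_{r_j/2}(x_0)$, outside a set of measure $\sigma r_j^n$. Put
\[
\mu_j=\frac{C_1}{G'(L+1)}\big(G(m_{j+1})-G(m_j)\big).
\]
Then $\sum_{j<J}\mu_j\leq C$. If $\mu_j\leq1$, then $w\leq m_j+\mu_j$ outside the exceptional set, by the concavity of $G$.

Start with $P_0=t|x|^2/2$, where $F(tI)=0$, and with $\phi_0=C\cN$. If $\mu_j\leq\min\{1,\sigma\phi_j\}$, apply Lemma~\ref{lem: flat} to $(u-P_j)(x_0+r_jx)/(\phi_jr_j^2)$, with the operators $F(D^2P_j+\phi_jM)/\phi_j$ and $F_\cup(D^2P_j+\phi_jM)/\phi_j$. We obtain $P_{j+1}$ with $\phi_{j+1}=\phi_j/2$ and $|D^2P_{j+1}-D^2P_j|\leq C\phi_j$. Otherwise set $P_{j+1}=P_j$ and $\phi_{j+1}=\rho^{-2}\phi_j$. Thus
\[
\phi_{j+1}\leq\tfrac12\phi_j+\rho^{-2}\sigma^{-1}\mu_j\qquad\text{whenever }\mu_j\leq1.
\]
There are at most $C$ other indices, and at each of them $\phi_{j+1}=\rho^{-2}\phi_j$. Summing gives \eqref{eq: sum}.
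\end{proof}

The bounds \eqref{eq: sum} lead to a $C^{2,\alpha}$ estimate through Savin's theorem on flat solutions \cite{S}, in the form \cite[Proposition 4.1]{ASS}. This states that if $F$ is uniformly elliptic and $C^1$, with $F(0)=0$, then every viscosity solution with $\|v\|_{L^\infty(B_1)}\leq\delta_0$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\leq C$. Here $\delta_0$ depends on $\alpha\in(0,1)$, the ellipticity, $n$ and the modulus of continuity of $DF$. The proof uses $DF$ only near $0$, since it rescales $F$ about matrices of size $O(\delta_0)$.

Suppose that \eqref{eq: sum} holds for all $j$. Given $\delta_1>0$, some $j\leq C/\delta_1$ has $\phi_j\leq\delta_1$. By Lin's estimate, $D^2P_j$ is then within $C\delta_1$ of a value of $D^2u$ in $B_{r_j}(x_0)$. For small $\delta_1$ we may apply Savin's theorem to $u-P_j$ in that ball. We conclude that
\begin{equation}\label{eq: savin}
\text{if \eqref{eq: sum} holds for all $j$ and all $x_0\in B_{1/2}$, then }\|D^2u\|_{C^\alpha(B_{1/2})}\leq C,
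\end{equation}
provided $F$ is $C^1$ as in Theorem~\ref{thm: reg}.

To reach viscosity solutions we approximate by smooth ones. The idea of truncating the operator is borrowed from Krylov \cite{Kr2}. Here the truncation must preserve the twisted structure.

\begin{lem}\label{lem: approx}
Let $u\in C(\overline B_1)$ be a viscosity solution of \eqref{eq: main}. There are smooth pairs $(F^k,u_k)$, of twisted type with constants $\lambda,2\Lambda,K$, such that $F^k_\cup\to F_\cup$ and $F^k_\cap\to F_\cap$ locally uniformly, and $u_k\to u$ uniformly. If $F_\cap$ is uniformly elliptic, then so are the $F_\cap^k$, uniformly in $k$.
\end{lem}

\begin{proof}
Let $\eta_k$ be mollifiers on $S^{n\times n}$ with radii tending to $0$, and put
\[
F^k_\cup=\max\{F_\cup,\lambda\Tr-k\}*\eta_k,\qquad F^k_\cap=G^{-1}\Big(\big(G\circ\min\{F_\cap,\lambda\Tr+k\}\big)*\eta_k\Big).
\]
Then $F^k_\cup$ is convex and $G\circ F^k_\cap$ is concave. Since $|(\log G')'|\leq K$, the gradient of $F^k_\cap$ is a weighted average of gradients of $\min\{F_\cap,\lambda\Tr+k\}$, with total weight $1+o(1)$. This gives the ellipticity. If $F^k(M)=0$, then $-F^k_\cup(M)=F^k_\cap(M)$ is at most $k+1-\lambda\Tr M$ and at most $k+1+\lambda\Tr M$. Hence $w\leq k+1$ for every smooth solution of $F^k=0$. By Proposition~\ref{prop: sum} and \eqref{eq: savin}, such solutions have interior $C^{2,\alpha}$ estimates depending only on $F^k$ and their supremum norm.

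Let $g_k$ be smooth functions tending uniformly to $u$, and let $P$ be a quadratic polynomial with $F^k(D^2P)=0$. For $\tau\in[0,1]$ let $v_\tau$ be the viscosity solution of $F^k=0$ with boundary values $\tau g_k+(1-\tau)P$. The set of $\tau$ for which $v_\tau\in C^\infty(\overline B_1)$ contains $0$, and it is open by the implicit function theorem. At a limit point $\tau$, the interior estimates give $v_\tau\in C^{2,\alpha}_{\rm loc}(B_1)$. By Silvestre-Sirakov \cite[Theorem 1.3]{SS}, a viscosity solution of a $C^1$ uniformly elliptic equation with smooth boundary data is $C^{2,\alpha}$ in a neighborhood of the boundary, for some $\alpha>0$. Schauder theory now shows that the set is closed. So $u_k=v_1$ is smooth. Finally, $u_k\to u$ by equicontinuity up to the boundary, stability and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: reg}]
By covering and rescaling we may assume that $u\in C(\overline B_1)$, and it suffices to consider points $x_0\in B_{1/2}$. Let $w_k=-F^k_\cup(D^2u_k)$. For each $J$ we have $\inf_{B_{r_J}(x_0)}w_k\leq L+1$ when $k$ is large. Otherwise $F_\cup(D^2u)\leq-L-1$ in that ball in the viscosity sense, hence almost everywhere, contrary to \eqref{eq: lower}.

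Apply Proposition~\ref{prop: sum} to $u_k$ and pass to a diagonal subsequence. We find that $u$ satisfies \eqref{eq: sum} for all $j$. The $P_j$ then converge to a quadratic polynomial $P$ with $|D^2P|\leq C$ and
\[
\|u-P\|_{L^\infty(B_{r_j}(x_0))}\leq Cr_j^2\sum_{i\geq j}\phi_i.
\]
This proves the first assertion, and \eqref{eq: savin} proves the second.
\end{proof}

\begin{rk}\label{rk: general G}
The particular form of $G_K$ was used only for the lower bound on $w$ and in Lemma~\ref{lem: approx}. For smooth solutions, the proof of Proposition~\ref{prop: sum} applies to any $G$ allowed in \cite{C}, with constants depending on $\inf G'(w)$ and $\operatorname{osc}G(w)$. So the estimate of \cite{C} holds with $\|u\|_{L^\infty}$ and these two quantities in place of $\|D^2u\|_{L^\infty}$. The modulus of continuity of $DF$ enters there, as here, through Savin's theorem.
\end{rk}

\section{Proof of Theorem~\ref{thm: sing}}

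We first isolate the properties of $u$ from which the operator can be built.

\begin{prop}\label{prop: u}
There exist $n$, numbers $\varrho,\beta\in(0,1)$, and $u\in C^\infty(\R^n\setminus\{0\})$ with $u(\varrho x)=\varrho^{1+\beta}u(x)$, such that $w=-\Delta u$ is positive, has no critical points, and has the following property. There are $c>0$ and a smooth field of positive definite matrices $b_x$, with $b_{\varrho x}=b_x$, such that the functions
\[
f_x(y)=b_x\cdot\big(D^2u(y)-D^2u(x)\big)
\]
satisfy
\begin{gather}
\nabla f_x(x)=\nabla w(x),\label{eq: grad}\\
f_x(y)\geq c\,w(y)\min\{1,|y-x|^2/|x|^2\}\quad\text{whenever }w(y)\geq w(x).\label{eq: support}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: sing}, assuming Proposition~\ref{prop: u}]
By self-similarity, $w$ is comparable to $|x|^{\beta-1}$ and $|D^2u|\leq Cw$. Put
\[
X=f_x(y)/w(x),\qquad Y=w(y)/w(x).
\]
These are unchanged when $x$ and $y$ are both multiplied by $\varrho$, so the estimates below are uniform in $x$. We have $X\geq-C_1$, since $X\geq0$ when $Y\geq1$.

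Let $\psi_A(X)=1+(e^{AX}-1)/A$, which is nondecreasing in $A>0$. By \eqref{eq: grad}, the function $y\mapsto\psi_A(X)-Y$ and its gradient vanish at $y=x$. Its Hessian there is $D^2(X-Y)+A\,\nabla Y\otimes\nabla Y$. By \eqref{eq: support} the first term is positive definite on $(\nabla Y)^\perp$, so the sum is positive definite for large $A$. Hence there are $c_1,\delta>0$ such that, for all large $A$,
\[
\psi_A(X)-Y\geq c_1|y-x|^2/|x|^2\qquad\text{if }|y-x|\leq\delta|x|.
\]
For $|y-x|\geq\delta|x|$, \eqref{eq: support} and compactness give $c_2>0$ such that either $Y\leq1-c_2$ or $X\geq c_2Y$. For large $A$ we have $\psi_A(X)>1-1/A>Y$ in the first case, and $\psi_A(X)\geq1+Ac_2^2Y^2/2>Y$ in the second.

Fix such an $A$. Define $\psi$ by $\psi(0)=\psi'(0)=1$ and $\psi''=\zeta\psi_A''$, where $0\leq\zeta\leq1$ is a smooth cutoff of compact support, equal to $1$ on $[-C_1,C_2]$. If $C_2$ is large, then $\psi(X)>X/c_2$ for $X\geq C_2$. Thus $\psi(X)>Y$ for all $y\neq x$, with the same quadratic lower bound near $y=x$. Moreover $\psi'$ lies between two positive constants. Now set
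\[
F_x(M)=w(x)\,\psi\Big(\frac{b_x\cdot(M-D^2u(x))}{w(x)}\Big),\qquad F_\cap=\inf\{F_x: w(x)\geq\tfrac12\}.
\]
The $F_x$ are uniformly elliptic with common constants, and $F_\cap(D^2u(y))=w(y)$ when $w(y)\geq\frac12$. So $F_\cap$ is finite and uniformly elliptic. The function $G_K\circ F_x$ is concave provided that
\[
\frac{\psi''}{(\psi')^2}\leq\frac{K\,w(x)}{\sqrt{1+w(x)^2\psi^2}}.
\]
Since $\psi''$ has compact support, this holds for all $x$ with $w(x)\geq\frac12$ once $K$ is large. Hence $G_K\circ F_\cap$ is concave.

If $w(y)\geq1$, the function $x\mapsto F_x(D^2u(y))$ has a unique and nondegenerate minimum at $x=y$, and it tends to infinity as $x\to0$. By the implicit function theorem $F_\cap$ is smooth near $D^2u(y)$. These matrices form a closed set, because $|D^2u(y)|\to\infty$ as $y\to0$.

We have $\Delta u+F_\cap(D^2u)=0$ on $\{w\geq1\}$, which is a punctured neighborhood of $0$. With $u(0)=0$, self-similarity gives $u\in C^{1,\beta}$. Suppose that a smooth $\varphi$ touches $u$ strictly from above at $0$. For small $v\neq0$, the function $u-\varphi-v\cdot x$ has a local maximum at a point $x_v\neq0$, and $x_v\to0$ as $v\to 0$. So $\varphi$ satisfies the subsolution inequality at $x_v$, and hence at $0$. The same argument applies from below. Thus $u$ is a viscosity solution across the origin, and a rescaling finishes the proof.
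\end{proof}

We turn to Proposition~\ref{prop: u}. The source of growth is elementary. Take a cubic form which is linear in a large group of variables and quadratic in a small group. Contract the first group by $r$ and the second by $r^{(1-\gamma)/2}$. The cubic is multiplied by $r^{2-\gamma}$, which is larger than $r^2$. If the small group runs cyclically through all the variables, the contractions compose to a dilation and part of this gain survives.

Our function will be the sum of a sequence of such cubics and a function $u_1$. Certain entries of the Hessian of the cubics are multiples of the coordinates, and this lets us prescribe the linear part of $f_x$. The function $u_1$ makes the level sets of $w$ convex, and it makes $f_x(y)$ large when $y$ is much closer to the origin than $x$.

The parameters are chosen in the order
\[
\gamma,\quad m\geq2/\gamma,\quad d\geq4m,\quad\eta,\quad J,\quad T_1\geq4,\quad T=3mT_1.
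\]
Here $\gamma\leq\frac13$ and $\eta\leq1$ are small and positive, and the others are large. Let $n=m(d+1)$. Write points of $\R^n$ as $z=(z_1,\dots,z_m)$, with blocks $z_i=(\xi_i,s_i)\in\R\times\R^d$, and put $p=\xi_1+\dots+\xi_m$.

Fix a smooth even convex function $\omega\geq0$ which vanishes on $[-1,1]$ and satisfies $\omega(\xi)\geq|\xi|-2$. With $\epsilon=10^{-3}$, define
\begin{gather*}
\chi=2+\epsilon p-\omega(p/5),\qquad\Phi=\Big(1+\sum_i\big(|s_i|^2+\tfrac12\epsilon^2\xi_i^2+\omega(\xi_i)^2\big)\Big)^{1/2},\\
\Omega=\{\Phi\leq\chi\},\qquad\Psi=\chi^2-\Phi^2,\qquad\Omega^*=\{|p|\leq5,\ \max_i|\xi_i|\leq1\}.
\end{gather*}

\begin{lem}\label{lem: body}
The set $\Omega$ is a convex body with smooth boundary of positive curvature, and $0$ is an interior point. On $\Omega$ we have $|p|\leq16$, $|\xi_i|\leq5$ and $\Psi_{\xi_i\xi_i}\geq-C_0$, where $C_0$ is an absolute constant. On $\Omega^*$ the function $\Psi$ is a quadratic polynomial with $\Psi_{\xi_i\xi_i}=\epsilon^2$. Finally, let $\Theta z=(\theta_1z_1,\dots,\theta_mz_m)$, where $\theta_i\leq1$ and $\sum_i(1-\theta_i)\leq\frac23$. Then
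\[
q:=-\nabla\Psi\cdot\Theta z\geq\tfrac12\qquad\text{on }\del\Omega.
\]
\end{lem}

\begin{proof}
The function $\chi$ is concave, $D^2\Phi>0$, and $\Phi(0)<\chi(0)$. On $\Omega$ we have $\chi\geq1$, so $|p|/5-2\leq1+\epsilon|p|$ and $|p|\leq16$. Then $\Phi\leq\chi\leq3$, which gives $|\xi_i|\leq5$ and the compactness of $\Omega$. The statements about $\Psi_{\xi_i\xi_i}$ follow from
\[
\Psi_{\xi_i\xi_i}=(\chi^2)_{pp}-\epsilon^2-(\omega^2)''(\xi_i).
\]
Put $p'=\sum_i\theta_i\xi_i$, so that $|p'-p|\leq10/3$. Then
\[
\frac q2=\sum_i\theta_i\Big(|s_i|^2+\tfrac12\epsilon^2\xi_i^2+\omega(\xi_i)\omega'(\xi_i)\xi_i\Big)+\chi\Big(\tfrac15\omega'(p/5)-\epsilon\Big)p'.
\]
We have $\theta_i\geq\frac13$ and $\xi\omega'(\xi)\geq\omega(\xi)$. Where $\omega'(p/5)\neq0$ we have $|p|>5$, and so $p'/p\geq\frac13$. Therefore, on $\del\Omega$,
\[
\frac q2\geq\frac13\big(\Phi-1+\omega(p/5)\big)-60\epsilon=\frac13(1+\epsilon p)-60\epsilon\geq\frac14.\qedhere
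\]
\end{proof}

Next we define the contractions. For $k\in\mathbb Z$ call $[kT,(k+1)T)$ the $k$-th stage, and let $j(k)\in\{1,\dots,m\}$ be congruent to $k$ modulo $m$. On the $k$-th stage define step functions by
\[
\bar\theta_i=\begin{cases}(1-\gamma)/2,&i=j(k),\\1,&i\neq j(k),\end{cases}\qquad\bar\kappa=\begin{cases}3,&t<kT+T_1,\\2-\gamma,&t\geq kT+T_1.\end{cases}
\]
Let $\theta_i(t)$ and $\kappa(t)$ be their convolutions with a fixed nonnegative mollifier supported in $[-1,1]$. Put
\[
r_i(t)=e^{-\int_0^t\theta_i},\qquad U(t)=e^{-\int_0^t\kappa},\qquad h_i=U/r_i^2,\qquad H=\sum_ih_i,
\]
and let $R(t)z=(r_1z_1,\dots,r_mz_m)$. Since $h_i'/h_i=2\theta_i-\kappa$, we have
\begin{equation}\label{eq: slow}
-3h_i\leq h_i'\leq\gamma h_i.
\end{equation}
Over a full cycle, $R(t+mT)=\varrho R(t)$ and $h_i(t+mT)=\mu h_i(t)$, where
\[
\log\varrho=-\Big(m-\frac{1+\gamma}2\Big)T,\qquad\log\mu=(m\gamma-1-\gamma)T-m(1+\gamma)T_1.
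\]
Our choices $m\gamma\geq2$, $\gamma\leq\frac13$ and $T=3mT_1$ give $1<\mu<1/\varrho$. Define $\beta\in(0,1)$ by $\mu=\varrho^{\beta-1}$.

By Lemma~\ref{lem: body} the bodies $\Omega_t=R(t)\Omega$ decrease strictly, and their boundaries foliate $\R^n\setminus\{0\}$. Let $t(z)$ be the smooth function defined by $z\in\del\Omega_{t(z)}$.

\begin{lem}\label{lem: core}
If $z\in\Omega_t$ and $\tau\leq t-6$, then $R(\tau)^{-1}z\in\Omega^*$.
\end{lem}

\begin{proof}
Let $\xi_i$ and $p$ refer to the point $R(t)^{-1}z\in\Omega$. The point $R(\tau)^{-1}z$ has coordinates $\rho_i\xi_i$, where $\rho_i=r_i(t)/r_i(\tau)\leq e^{-(t-\tau)/3}\leq e^{-2}$. So $|\rho_i\xi_i|\leq1$. If $t-\tau\leq T-2$, at most two stages are involved, and all but two of the $\rho_i$ are equal. Then $|\sum\rho_i\xi_i|\leq(16+10)e^{-2}\leq5$. Otherwise $|\sum\rho_i\xi_i|\leq5me^{-(T-2)/3}\leq5$.
\end{proof}

Let $\widehat\Psi(z)=\Psi(z)\mathbf 1_\Omega(z)-\Psi(0)-\nabla\Psi(0)\cdot z$, and define
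\[
u_1(z)=\int_{-\infty}^\infty U(\tau)\,\widehat\Psi\big(R(\tau)^{-1}z\big)\,d\tau.
\]
The integral converges at $-\infty$ because $\mu>1$, and at $+\infty$ because $\mu\varrho<1$. Differentiating the identity $\Psi(R(t(z))^{-1}z)=0$ gives $\nabla t=R^{-1}\nabla\Psi/q$. Hence $u_1$ is smooth away from the origin, and
\begin{equation}\label{eq: hess}
D^2u_1(z)=\int_{-\infty}^{t(z)}U\,R^{-1}D^2\Psi(R^{-1}z)\,R^{-1}\,d\tau+\frac Uq\,(R^{-1}\nabla\Psi)\otimes(R^{-1}\nabla\Psi).
\end{equation}
The last term is evaluated at time $t(z)$ and at the point $R(t(z))^{-1}z$. It is positive semidefinite.

To define the cubics, label the coordinates of the block $z_i$ as $z_{i,\alpha}$, with $\alpha\in\mathbb Z/(d+1)$, and put
\[
Q_j(z)=\sum_{i\neq j}\ \sum_\alpha z_{i,\alpha}\,z_{j,\alpha+i}\,z_{j,\alpha+2i}\qquad(1\leq i,j\leq m).
\]
Each monomial is a product of three distinct coordinates, and every coordinate occurs in $Q_j$. Moreover,
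\begin{equation}\label{eq: steiner}
\text{no pair of coordinates occurs in two different monomials of }Q_1,\dots,Q_m.
\end{equation}
Indeed, a pair inside block $j$ occurs only in $Q_j$, and the difference of its labels determines $i$ and then $\alpha$. A pair $z_{i,\alpha},z_{j,\alpha'}$ with $i\neq j$ occurs once in $Q_j$ if $\alpha'-\alpha\in\{i,2i\}$, and once in $Q_i$ if $\alpha-\alpha'\in\{j,2j\}$. These cases exclude each other since $d+1>4m$.

Fix a smooth function $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Our function is
\[
u(z)=u_1(z)+\sum_{k\in\mathbb Z}\varphi\big(t(z)-kT\big)P_k(z),\qquad P_k(z)=\eta\,U(kT)\,Q_{j(k)}\big(R(kT)^{-1}z\big).
\]
The sum converges because $P_{k-m}=(\varrho/\mu)P_k$. We have $u(\varrho z)=\mu\varrho^2u(z)=\varrho^{1+\beta}u(z)$.

All estimates will be made after \emph{normalizing at a time $t_0$}. This means replacing $u$ by $u(R(t_0)z)/U(t_0)$, and $R,U$ by $R/R(t_0)$ and $U/U(t_0)$. Then $\Omega_{t_0}=\Omega$ and $h_i(t_0)=1$. The function $w=-\Delta u$ becomes a positive multiple of $-\sum_i\pi_i\Delta_{z_i}u$, for some weights $\pi_i>0$ with sum $1$. From now on $c$ and $C$ depend only on $m$ and $d$, unless we say otherwise.

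Let $S=\{|t(z)-t_0|\leq3\}$. On $\Omega_{t_0-3}$ we have
\begin{equation}\label{eq: split}
u=P+u_1+u_2,\qquad P=\sum_{kT\leq t_0-4}P_k,\qquad u_2=\sum_{kT>t_0-4}\varphi(t-kT)P_k.
\end{equation}
The cubic polynomial $P$ may be very large, but the diagonal entries of $D^2P$ vanish. The derivatives of $\theta_i$ and $\kappa$ are bounded by absolute constants. By Lemma~\ref{lem: core}, the part $\tau\leq t_0-9$ of the integral in \eqref{eq: hess} is a constant matrix $M_0$ on $S$. Therefore
\begin{equation}\label{eq: shell}
\|D^2u_1-M_0\|_{C^2(S)}\leq C,\qquad\|D^2u_2\|_{C^2(S)}\leq C\eta.
\end{equation}

\begin{lem}\label{lem: level}
If $d$ is large in terms of $m$, and then $\eta$ is small, the function $w$ is positive and has no critical points. For $x\in\del\Omega_{t_0}$, the set $Z_x=\{w\geq w(x)\}$ lies in $\Omega_{t_0-1}$ and contains $\Omega_{t_0+1}\setminus\{0\}$. After normalizing at $t_0$, the vector $\nu=\nabla w(x)/|\nabla w(x)|$ satisfies
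\begin{equation}\label{eq: convex}
\nu\cdot(y-x)\geq c|y-x|^2\qquad\text{for all }y\in Z_x.
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta_{s_i}\Psi=-2d$. By \eqref{eq: hess} and \eqref{eq: split}, on $S$,
\[
-\frac1{2d}\sum_i\pi_i\Delta_{z_i}u=\text{const}+\int_{t_0}^{t(z)}\sum_i\pi_ih_i\,d\tau+\frac{e_1}d+e_2,
\]
where $\|e_2\|_{C^2(S)}\leq C\eta$ and
\[
e_1=-\frac12\sum_i\pi_i\Big(\int_{t_0-9}^{t(z)}h_i\Psi_{\xi_i\xi_i}(R^{-1}z)\,d\tau+\frac{h_i}q|\nabla_{z_i}\Psi|^2\Big).
\]
Both $t(z)$ and $e_1$ are functions of the $\xi_i$ and $|s_i|^2$, given by formulas that do not involve $d$. So their $C^2$ norms on $S$, measured with operator norms, are bounded in terms of $m$ alone. For the same reason, the inward radial derivative of $t$ and the curvatures of its level sets are bounded below on $S$ in terms of $m$ alone. Also $\sum\pi_ih_i$ lies between absolute positive constants there.

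Choose $d$ large and then $\eta$ small. Then $w$ has positive inward radial derivative on $S$. Its level set through $x$ is a radial graph contained in $\{|t-t_0|<1\}$, with principal curvatures at least $c$. Since $t_0$ is arbitrary, $w$ increases inwards along every ray. Together with $w(\varrho z)=\mu w(z)$ and $\mu>1$, this gives $w>0$. It also shows that $Z_x\cup\{0\}$ is the convex body bounded by this level set. That body lies in a ball of radius $C$ tangent to it at $x$, which proves \eqref{eq: convex}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: u}]
Conditions \eqref{eq: grad} and \eqref{eq: support} are convex in $b_x$. By a partition of unity on the compact quotient $(\R^n\setminus\{0\})/\varrho^{\mathbb Z}$, it is enough to construct $b_x$ locally, smoothly in $x$ and with locally uniform constants. Fix $x$, normalize at $t_0=t(x)$, and choose $k$, locally independent of $x$, with
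\[
kT+T_1\leq t_0\leq(k+1)T+T_1+1.
\]

\emph{Step 1: the matrix $b$.} Let $j=j(k)$. The coefficient in $P_k$ of a monomial involving the blocks $i$ and $j$ is
\[
\eta\exp\int_{kT}^{t_0}(\kappa-\theta_i-2\theta_j)\,d\tau\geq c\,\eta\,e^{T_1}.
\]
Indeed, $\bar\kappa-\bar\theta_i-2\bar\theta_j$ equals $1+\gamma$ on $[kT,kT+T_1)$, vanishes on the rest of the $k$-th stage, and is nonnegative on the following interval of length $T_1$. The other terms of $P$ have nonnegative coefficients, so the same lower bound holds for $P$. By \eqref{eq: steiner}, each coordinate function, multiplied by one of these coefficients, is an entry of $D^2P$. Hence there is a linear map $v\mapsto E(v)\in S^{n\times n}$, depending smoothly on $t_0$, with
\[
E(v)\cdot D^2P(y)=v\cdot y,\qquad|E(v)|\leq C\eta^{-1}e^{-T_1}|v|.
\]
Let $\ell$ be the diagonal matrix with entries $1$ in the directions $\xi_i$ and $\epsilon^2/(8d)$ in the directions $s_i$. Put $b=\ell+E(v)$, where $|v|\leq2J$. We choose $T_1$ after $\eta$ and $J$, so we may assume that $E(v)$ is as small as we like in terms of $m$ and $d$. In particular $b\geq\ell/2$. Since $\ell\cdot D^2P=0$,
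\[
f(y):=b\cdot\big(D^2u(y)-D^2u(x)\big)=v\cdot(y-x)+g(y)-g(x),\qquad g=b\cdot D^2(u_1+u_2).
\]
By \eqref{eq: shell}, $\|g-g(x)\|_{C^2(S)}\leq C$. The equation $\nabla f(x)=J\nu$, that is $v=J\nu-\nabla g(x)$, is a linear equation for $v$ whose matrix is close to the identity. For large $J$ it has a unique solution, with $|v-J\nu|\leq C$. We fix this $v$.

\emph{Step 2: points in $S$.} By Taylor's formula and \eqref{eq: convex}, for large $J$,
\begin{equation}\label{eq: near}
f(y)\geq J\nu\cdot(y-x)-C|y-x|^2\geq|y-x|^2\qquad\text{for }y\in Z_x\cap S.
\end{equation}

\emph{Step 3: points with $t=t(y)\geq t_0+3$.} Put $\mathcal I=\int_{t_0}^tH\,d\tau$. The pairing of $\ell$ with the integrand in \eqref{eq: hess} is $\sum_ih_i(\Psi_{\xi_i\xi_i}-\epsilon^2/4)$, and the pairing of $E(v)$ with it is at most $C|E(v)|H\leq\epsilon^2H/4$ in absolute value. By Lemmas~\ref{lem: body} and~\ref{lem: core}, the pairing with $b$ at the point $y$ is therefore at least $\epsilon^2H/2$ for $\tau\leq t-6$, and at least $-(C_0+1)H$ for all $\tau\leq t$. For $\tau\leq t_0-6$ the integrand is the same at $x$ and at $y$. The last term of \eqref{eq: hess} is nonnegative at $y$ and bounded at $x$. Hence
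\[
b\cdot\big(D^2u_1(y)-D^2u_1(x)\big)\geq\frac{\epsilon^2}2\mathcal I-(C_0+2)\int_{\max\{t_0,\,t-6\}}^tH\,d\tau-C.
\]
By \eqref{eq: slow} we have $H\leq m+\gamma\mathcal I$ on $[t_0,t]$. We fix $\gamma$, an absolute constant, so that $6(C_0+2)\gamma\leq\epsilon^2/4$. The right hand side is then at least $\epsilon^2\mathcal I/4-C$.

Now consider the term of $u_2$ with index $l$. It vanishes near $y$ unless $lT\leq t$. After normalizing at time $lT$ its Hessian is bounded by $C\eta$. So in the present coordinates its Hessian is bounded by $C\eta H(lT)$, and $H(lT)\leq C\int_{lT-1}^{lT}H$ by \eqref{eq: slow}. Summing over $l$ gives $|D^2u_2(y)|\leq C\eta(1+\mathcal I)$. If $\eta$ is small, it follows that
\[
g(y)-g(x)\geq\epsilon^2\mathcal I/8-C.
\]
Since $|y-x|\geq c$, \eqref{eq: convex} gives $v\cdot(y-x)\geq cJ-C$. For large $J$ we conclude that
\begin{equation}\label{eq: far}
f(y)\geq\epsilon^2\mathcal I/8\geq c\,H(t(y)).
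\end{equation}

Finally, return to the original coordinates and multiply $b$ by the positive factor that makes \eqref{eq: grad} hold. By self-similarity $w(y)$ is comparable to $H(t(y))$, with constants depending on all the parameters. Thus \eqref{eq: near} and \eqref{eq: far} give \eqref{eq: support}.
\end{proof}

\section{Applications and Extensions}

We begin with a class of operators for which Theorem~\ref{thm: reg} needs no hypothesis on the solution. It includes all those where $F_\cup$ and $F_\cap$ are symmetric functions of the eigenvalues. For such functions without the twisted structure there are singular solutions \cite{NV2}.

\begin{cor}\label{cor: inv}
Let $F$ be of twisted type. Suppose that $F_\cup$ and $F_\cap$ are invariant under conjugation by a closed subgroup of $O(n)$ that acts irreducibly on $\R^n$. Then the conclusions of Theorem~\ref{thm: reg} hold for every bounded viscosity solution, with $L=|F_\cup(0)|+|F_\cap(0)|$. In particular, if $F\in C^1$, all viscosity solutions are locally $C^{2,\alpha}$ for every $\alpha<1$.
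\end{cor}

\begin{proof}
Let $F(M)=0$. The average of $M$ over the group is $\tau I$, where $\tau=\Tr M/n$. By Jensen's inequality, $F_\cup(M)\geq F_\cup(\tau I)$ and $F_\cap(M)\leq F_\cap(\tau I)$. If $\tau\geq0$ we get $F_\cup(M)\geq F_\cup(0)$. If $\tau\leq0$ we get $F_\cup(M)=-F_\cap(M)\geq-F_\cap(0)$.
\end{proof}

\begin{ex}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $D^2u$. The operator $\Delta u+\lambda_n+\lambda_1$ is of twisted type with $K=0$. It is homogeneous, and for $n\geq3$ it is neither convex, concave nor differentiable. By Corollary~\ref{cor: inv} its viscosity solutions are $C^{1,1}$ and twice differentiable at every point.
\end{ex}

Without \eqref{eq: lower} there is still a Sobolev estimate. It applies in particular to the solution in Theorem~\ref{thm: sing}.

\begin{thm}\label{thm: W2p}
Let $F$ be of twisted type, and suppose either that $K=0$ or that $F_\cap$ is uniformly elliptic with constants $\lambda,\Lambda$. There are $p>2$ and $C$, depending only on $n,\lambda,\Lambda,K$, such that every bounded viscosity solution of \eqref{eq: main} in $B_1$ satisfies
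\[
\|u\|_{W^{2,p}(B_{1/2})}\leq C\cN.
\]
\end{thm}

\begin{proof}
If $K=0$, moving $\frac\lambda2\Tr$ from $F_\cup$ to $F_\cap$ makes both operators uniformly elliptic. So we may assume the second alternative. By Lemma~\ref{lem: approx} we may also assume that $(F,u)$ is smooth, and we take $n\geq2$.

By Lemma~\ref{lem: super}, $w\geq-C_1\cN$ in $B_{3/4}$. Choose $t$ with $F_\cap(tI)=-C_1\cN$, so that $|t|\leq C\cN$. Put $a=DF_\cup(0)$ and $b=DF_\cap(tI)$. The convexity of $F_\cup$ and the concavity of $G_K\circ F_\cap$ give $a\cdot D^2u\leq C\cN$ and $b\cdot D^2u\geq-C\cN$. Hence
\[
(a\cdot D^2u)(b\cdot D^2u)\leq C\cN(|D^2u|+\cN)\qquad\text{in }B_{3/4}.
\]
On the other hand, for $v\in C_c^\infty(\R^n)$ Plancherel's theorem gives the classical inequality of Ladyzhenskaya and Sobolevski\u\i,
\[
\int(a\cdot D^2v)(b\cdot D^2v)\geq c\int|D^2v|^2.
\]
Apply it to $v=\zeta(u-l)$, where $l$ is affine and $\zeta$ is a standard cutoff for concentric balls $B_r\subset B_{2r}$ contained in $B_{3/4}$. Absorbing the cross terms, we get
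\[
\int_{B_r}|D^2u|^2\leq C\int_{B_{2r}}\Big(r^{-2}|\nabla(u-l)|^2+r^{-4}|u-l|^2+\cN^2\Big).
\]
With $l=0$ and the interior gradient estimate, this bounds $D^2u$ in $L^2(B_{5/8})$ by $C\cN$. If instead $u-l$ and its gradient have mean zero, the Sobolev-Poincar\'e inequality turns it into a reverse H\"older inequality for $|D^2u|+\cN$, with exponents $2$ and $2n/(n+2)$. Gehring's lemma \cite[Chapter V]{Gi} completes the proof.
\end{proof}

Finally, Theorem~\ref{thm: sing} also rules out a priori estimates. Apply Lemma~\ref{lem: approx} to the singular solution. This produces uniformly bounded smooth solutions $u_k$ of smooth equations of twisted type, with the same constants $\lambda,\Lambda,K$, such that $\|D^2u_k\|_{L^\infty(B_{1/2})}\to\infty$. So no interior Hessian estimate can depend on $n,\lambda,\Lambda,K$ and $\cN$ alone.

\end{document}
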